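# NEON$^\Sigma$: Extracting Negative Curvature without a Lipschitz Hessian for Non-Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient methods can escape from saddle points at a cost that is almost independent of the dimension $d$, provided that the Hessian is Lipschitz continuous. If only the gradient is Lipschitz, the standard remedy of random smoothing loses a factor of $d$. We prove that no continuity of the Hessian is needed. Our procedure NEON$^\Sigma$ learns the covariance of a Gaussian noise. It either obtains descent from this noise, or finds points within distance $\delta$ whose average Hessian has no eigenvalue below $-O(\gamma)$. For every $L$-smooth function with initial gap $\Delta$, this yields a second-order stationary point in the sense of Goldstein, with a gradient complexity that is polylogarithmic in $d$. In the stochastic setting, the curvature searches use $\widetilde O(\Delta L^2/(\delta^2\gamma^3))$ samples in total, and we prove a matching lower bound for all randomized algorithms. We also show that a power method with a random complex step attains the optimal regret for the online eigenvector problem, with one matrix-vector product per round.

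## 1 Introduction

This paper studies the problem
$$\min_{x\in\mathbb R^d} f(x), \tag{1}$$
where $f$ is non-convex and has an $L$-Lipschitz gradient. Gradient descent reaches $\|\nabla f(x)\|\le\epsilon$ in $O(1/\epsilon^2)$ steps, but it may stop at a saddle point. One therefore asks for a second-order stationary point (SSP), which also satisfies $\nabla^2f(x)\succeq-\gamma I$.

Xu, Jin and Yang (2017) showed that Nesterov's method, started from random noise, finds negative curvature in $\widetilde O(1/\sqrt\gamma)$ steps. Their procedure NEON$^+$ leads to an SSP with $\gamma=\sqrt\epsilon$ after $\widetilde O(1/\epsilon^{1.75})$ gradient evaluations. This exponent is now known to be optimal.

That result assumes a Lipschitz Hessian, and every almost dimension-free guarantee that we know of needs some such continuity. The reason is that the Hessian must stay frozen, up to an error of $\gamma$, while the noise is amplified. The assumption fails for Huber and squared hinge losses, for quadratic penalties on inequality constraints, and for Moreau envelopes of non-smooth functions. This raises the following question.

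*Can gradient methods escape from the saddle points of every smooth function, at a cost that is polylogarithmic in the dimension?*

We show that they can. Without continuity, the Hessian at a single point says little, because a perturbation of $f$ that is arbitrarily small in $C^1$ can change it by order $L$. As Goldstein (1977) did for gradients, we therefore ask that an average of Hessians over a ball of radius $\delta$ be at least $-\gamma I$. Our contributions are as follows.

- We introduce NEON$^\Sigma$, which extracts negative curvature with no assumption on the continuity of the Hessian (Theorem 5). It can be run with Hessian-vector products or with gradients alone (Theorem 6).
- For every smooth function, we find an SSP in the averaged sense with $\widetilde O\big(L\Delta/\epsilon^2+(L/\gamma)^{9/2}\Delta/(\gamma\delta^2)\big)$ gradient evaluations (Theorem 7).
- In the stochastic setting, the curvature searches need $\widetilde O(\Delta L^2/(\delta^2\gamma^3))$ samples (Theorem 8). This is optimal up to logarithms, even for infinitely differentiable functions (Theorem 9).
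- For any sequence of matrices fixed in advance, we attain the optimal online eigenvector regret $O(\sqrt{T\log d})$ with one matrix-vector product per round and $O(d)$ memory (Theorem 10).

## 2 Related Work

For a Lipschitz Hessian, Jin et al. (2017) proved that perturbed gradient descent finds an SSP at a cost polylogarithmic in $d$. Agarwal et al. (2017) and Carmon et al. (2018) obtained accelerated rates with Hessian-vector products. Xu, Jin and Yang (2017, 2018), Allen-Zhu and Li (2018), and Jin, Netrapalli and Jordan (2018) obtained them with gradients. The lower bound $\Omega(\epsilon^{-7/4})$ is due to Zhou (2026) for deterministic algorithms and to Zhang et al. (2026) for randomized ones.

In the stochastic setting, Fang et al. (2018) and Arjevani et al. (2020) achieve $\widetilde O(\epsilon^{-3}+\epsilon^{-2}\gamma^{-2}+\gamma^{-5})$ for a Lipschitz Hessian. The latter also prove an $\Omega(\epsilon^{-3}+\gamma^{-5})$ lower bound for zero-respecting algorithms, and our hard function follows their chain construction. Chen et al. (2026) study the joint dependence on $\epsilon$ and $\gamma$ when samples can be reused.

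A rough Hessian can be handled by smoothing, in the spirit of Jin, Liu, Ge and Jordan (2018). Averaging $f$ over a ball of radius $\delta$ gives a Hessian Lipschitz constant $L_2$ of order $L\sqrt d/\delta$. The usual bound $\Delta L_2^2/\gamma^3$ on the number of escapes is then linear in $d$. Davis, Díaz and Drusvyatskiy (2022) escape from saddles of Moreau envelopes, assuming that the envelope has a Lipschitz Hessian near its almost critical points.

The first-order analogue of our question concerns discontinuous gradients, and was answered by Zhang et al. (2020). Cutkosky, Mehta and Orabona (2023) obtained the optimal stochastic rate by a reduction to online learning. Their key step is that a change in $f$ equals, in expectation, a linear function of the gradient at a random point. Our method is a second-order counterpart of that idea.

The online learner we use is matrix multiplicative weights (Warmuth and Kuzmin, 2006; Arora and Kale, 2007). Allen-Zhu and Li (2017) and Carmon et al. (2019) sketch such learners with Gaussian vectors. Exponential updates of a noise covariance also appear in evolution strategies (Glasmachers et al., 2010).

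## 3 Preliminaries

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\langle X,H\rangle=\operatorname{tr}(XH)$. The letters $c,C$ denote positive numerical constants that may change from line to line.

**Assumption 1.**
1. $f$ is differentiable, and $\nabla f$ is $L$-Lipschitz.
2. The initial point satisfies $f(x_0)-\inf f\le\Delta$.

Throughout, $\kappa=L/\gamma\ge1$, $\gamma\delta^2\le\Delta$ and $\epsilon^2\le L\Delta$. The notation $\widetilde O$ hides powers of the logarithm of
$$Q=d\kappa+L\Delta/\epsilon^2+\Delta/(\gamma\delta^2).$$

### 3.1 Second-Order Stationarity without Continuity

By Rademacher's theorem, $\nabla^2f$ exists almost everywhere and has norm at most $L$. Let $\mathcal H_\delta(x)$ be the closed convex hull of the Hessians at points within distance $\delta$ of $x$. This is the radius-$\delta$ version of the generalized Hessian of Hiriart-Urruty, Strodiot and Nguyen (1984).

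**Definition 2.** A point $x$ is an $(\epsilon,\gamma,\delta)$-SSP if $\|\nabla f(x)\|\le\epsilon$ and some $H\in\mathcal H_\delta(x)$ satisfies $H\succeq-\gamma I$.

The definition excludes every point whose $\delta$-ball has a direction with curvature uniformly below $-\gamma$. If the Hessian varies by at most $\gamma$ on that ball, the definition implies $\nabla^2f(x)\succeq-2\gamma I$. For an $L_2$-Lipschitz Hessian, the choice $\delta=\gamma/L_2$ thus recovers the usual notion.

For stochastic problems we use the following oracle.

**Assumption 3.** The function $f$ is $C^2$, with no known modulus of continuity for $\nabla^2 f$. A query $y$ returns, using fresh randomness, a vector $\widehat g(y)$ and a symmetric matrix $\widehat H(y)$ such that
$$\mathbb E\widehat g(y)=\nabla f(y),\quad \|\widehat g(y)-\nabla f(y)\|\le\sigma,\quad \mathbb E\widehat H(y)=\nabla^2f(y),\quad\|\widehat H(y)\|\le L .$$

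### 3.2 Tools

We use three published results.

- **Golden–Thompson inequality.** For symmetric $A,B$, we have $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$.
- **Freedman's inequality** (Tropp, 2011). Let $Y_k$ be martingale differences that are either symmetric $d\times d$ matrices or vectors in $\mathbb R^d$. Suppose that $\|Y_k\|\le R$ and $\sum_k\mathbb E_{k-1}\|Y_k\|^2\le v$ almost surely. Then some partial sum has norm at least $t$ with probability at most $2d\exp\big(-\frac{t^2/2}{v+Rt/3}\big)$.
- **Approximation of the exponential** (Sachdeva and Vishnoi, 2014). For $b>0$ and $\nu\in(0,1/2)$, there is a polynomial of degree $O\big(\sqrt{\max\{b,\log(1/\nu)\}\log(1/\nu)}\big)$ that is within $\nu$ of $e^{-s}$ on $[0,b]$.

We also need two tail bounds. If $w\sim N(0,X)$ and $\Phi=\operatorname{tr}X$, then
$$\Pr(\|w\|>\delta)\le2e^{-\delta^2/(4\Phi)},\qquad \Pr(\|w\|\le\delta)\le2\delta/\sqrt\Phi. \tag{2}$$
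Both follow from Markov's inequality, because the eigenvalues $\lambda_i$ of $X$ give
$$\mathbb Ee^{\|w\|^2/(4\Phi)}=\prod_i\Big(1-\frac{\lambda_i}{2\Phi}\Big)^{-1/2}\le\sqrt2,\qquad \mathbb Ee^{-\|w\|^2/(2\delta^2)}=\prod_i\Big(1+\frac{\lambda_i}{\delta^2}\Big)^{-1/2}\le\frac{\delta}{\sqrt\Phi}.$$

## 4 NEON$^\Sigma$: Shaped Noise for Extracting Negative Curvature

The procedure is given in Algorithm 1. It keeps a covariance matrix $X_t$, draws fresh noise from it, and samples a Hessian along the noise. It then enlarges the covariance in directions of negative curvature and shrinks it in the others.

> **Algorithm 1.** NEON$^\Sigma(x,\gamma,\delta,p)$, with $p\in(0,1)$
>
> 1. Set $\ell=20\log(4d\kappa/p)$, $\eta=\gamma/L^2$, $T=\lceil4\kappa^2\ell\rceil+1$, $r=\delta e^{-\ell/2}$ and $S_1=0$.
> 2. For $t=1,\dots,T$:
>    - Set $X_t=r^2(e^{-\eta S_t}+I)$.
>    - Draw $w_t\sim N(0,X_t)$ and, independently, $s_t$ uniform on $[0,1]$.
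>    - Set $y_t=x+\sqrt{s_t}\,w_t$, $H_t=\widehat H(y_t)$ and $S_{t+1}=S_t+H_t+\gamma I$.
>    - If $\|w_t\|>\delta$, leave the loop.
> 3. Let $\tau$ be the last round executed, and draw $t^*$ uniformly from $\{1,\dots,T\}$. Set $x^+=x+w_{t^*}$ if $t^*\le\tau$, and $x^+=x$ otherwise.
> 4. Return $x^+$. Report **escape** if $\|w_\tau\|>\delta$, and **certify** otherwise.

We first explain informally why this works. NEON and NEON$^+$ apply one matrix many times to one vector. When the Hessian is rough, the matrices change at every step. They do not commute, and they may depend on the very vector being amplified. The analysis of the power method then breaks down.

The update of $X_t$ handles the first two problems, since its analysis holds for any sequence of matrices. Gaussian noise handles the third, through the following classical identity (Price, 1958).

**Lemma 4.** *Let $f$ be $C^2$ with a bounded Hessian. Let $w\sim N(0,X)$, and let $s$ be independent and uniform on $[0,1]$. Then*
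$$\mathbb Ef(x+w)-f(x)=\tfrac12\,\mathbb E\big\langle X,\nabla^2f(x+\sqrt s\,w)\big\rangle .$$

There is no remainder term. Moreover, the Hessian is paired with the covariance $X$, whereas Taylor's formula would pair it with $ww^\top$. So the Hessian may depend on $w$ in an arbitrary way.

The trace of $X_t$ can grow only when $\langle X_t,H_t\rangle$ is negative, which by Lemma 4 means descent in expectation. If the trace stays small, then $S_t$ has no large negative eigenvalue. The next theorem makes this precise. All proofs are in the appendix.

**Theorem 5.** *Suppose that $f$ and $\widehat H$ are as in Assumption 3, and let $D=\gamma\delta^2/(300\ell^2)$. Algorithm 1 makes at most $T$ oracle calls and has the following properties.*

*(a) $\mathbb Ef(x^+)\le f(x)-D\big(\Pr(\mathrm{escape})-\tfrac14\big)$, and $\mathbb E\|x^+-x\|\le6\delta$.*

*(b) With probability at least $1-p$, either it reports escape, or all the points $y_t$ lie within distance $\delta$ of $x$ and*
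$$\frac1{T-1}\sum_{t<T}\nabla^2f(y_t)\succeq-\tfrac52\gamma I .$$

No $d\times d$ matrix has to be formed, and the function need not be twice differentiable. For the latter claim, define $f_\rho(y)=\mathbb Ef(y+\rho\zeta)$ with $\zeta\sim N(0,I)$.

**Theorem 6.** *(a) Under Assumption 3, Algorithm 1 can be simulated within total variation distance $p$ using only $O(\kappa^{9/2}\ell^3)$ products of the matrices $H_t$ with vectors.*

*(b) Suppose only that Assumption 1 holds, and let $\rho^2=D/(4Ld)$. There is an oracle $\widehat H$ for $f_\rho$, as in Assumption 3, for which Algorithm 1 can be simulated within total variation distance $2p$ using $O(\kappa^{9/2}\ell^3)$ evaluations of $\nabla f$.*

**Remark.** The count in (b) does not depend on the smoothing radius, which is why smoothing costs nothing here. The finite differences in (b) use extremely small steps, so that part is a statement about the exact-arithmetic oracle model. Part (a) needs no finite differences.

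## 5 Applications

### 5.1 A Gradient Algorithm for Smooth Non-Convex Optimization

As in the NEON framework, we take gradient steps while the gradient is large and search for negative curvature otherwise.

> **Algorithm 2.** Descent with NEON$^\Sigma$ $(x_0,\epsilon,\gamma,\delta)$
>
> Set $p=c/Q^2$ for a small constant $c$. For $k=0,1,\dots$:
>
> 1. Compute an estimate $g_k$ of $\nabla f(x_k)$.
> 2. If $\|g_k\|>3\epsilon/4$, set $x_{k+1}=x_k-\frac{\epsilon}{2L}\,g_k/\|g_k\|$.
> 3. Otherwise call NEON$^\Sigma(x_k,\gamma,\delta,p)$ and set $x_{k+1}=x^+$. If the call certifies, return $x_k$.

**Theorem 7.** *Under Assumption 1, run Algorithm 2 with $g_k=\nabla f(x_k)$ and the simulation of Theorem 6(b). With probability at least $3/4$, it returns an $(\epsilon,3\gamma,2\delta)$-SSP after*
$$\widetilde O\left(\frac{L\Delta}{\epsilon^2}+\frac{\Delta}{\gamma\delta^2}\Big(\frac L\gamma\Big)^{9/2}\right)$$
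*gradient evaluations.*

**Remark.** The first term is needed even to make the gradient small (Carmon et al., 2020). We do not know whether the exponent $9/2$ is optimal. When the Hessian is Lipschitz, NEON$^+$ achieves the exponent $1/2$.

**Remark.** Let $\varphi$ be closed, proper and bounded below, with $\varphi+\frac\alpha2\|\cdot\|^2$ convex. Its Moreau envelope $f(x)=\min_y\{\varphi(y)+\alpha\|y-x\|^2\}$ has a $2\alpha$-Lipschitz gradient, which is given by one exact proximal step. Theorem 7 applies to this envelope with no further assumption on $\varphi$.

### 5.2 Stochastic Non-Convex Optimization

Here we compute $g_k$ with the recursive estimator of Fang et al. (2018), in the Hessian-vector form of Arjevani et al. (2020). Appendix C describes it.

**Theorem 8.** *Under Assumptions 1 and 3, with probability at least $3/4$, Algorithm 2 returns an $(\epsilon,3\gamma,\delta)$-SSP after*
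$$\widetilde O\left(\frac{\sigma^2+L\Delta}{\epsilon^2}+\frac{\Delta\sigma L}{\epsilon^3}+\frac{\Delta\sigma L}{\gamma\delta\epsilon^2}+\frac{\Delta L^2}{\delta^2\gamma^3}\right)$$
*oracle calls.*

**Remark.** With $\delta=\gamma/L_2$, this is $\widetilde O(\epsilon^{-3}+\epsilon^{-2}\gamma^{-2}+\gamma^{-5})$. That is the bound of Fang et al. (2018) and Arjevani et al. (2020), now obtained without a Lipschitz Hessian.

The last term, which is the cost of the curvature searches, cannot be improved by more than logarithmic factors. Nor can the dimension be removed altogether.

**Theorem 9.** *Let $\epsilon,\sigma>0$, $L\ge C\gamma$ and $\Delta\ge C\gamma\delta^2$. Let $d$ exceed a fixed polynomial in $\kappa$, $\Delta/(\gamma\delta^2)$, $\epsilon/(\gamma\delta)$ and $\gamma\delta/\sigma$. Consider any randomized algorithm that makes at most*
$$c\,\frac{\Delta L^2\log d}{\delta^2\gamma^3}$$
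*oracle calls. There are a $C^\infty$ function and an oracle, satisfying Assumptions 1 and 3, on which it returns an $(\epsilon,\gamma,\delta)$-SSP with probability at most $1/5$.*

### 5.3 Online Extraction of Negative Curvature

The simulation in Theorem 6 revisits all earlier Hessians in every round. It needs fresh noise each time because the Hessians react to the noise. If the matrices change arbitrarily but do not react, a single pass is enough. It suffices to give the power method of Oja (1982) a random complex step.

**Theorem 10.** *Let $H_1,\dots,H_T$ be real symmetric matrices, fixed in advance, with $\|H_t\|\le L$. Set $\eta=L^{-1}\sqrt{\log(ed)/T}$. Draw $\phi\in(-\frac\pi2,\frac\pi2)$ with density $\frac2\pi\cos^2\phi$, and draw $v_1$ uniformly from the unit sphere of $\mathbb C^d$. Let $v_{t+1}$ be the normalization of $(I-\eta e^{i\phi}H_t)v_t$. Then*
$$\mathbb E\sum_{t=1}^Tv_t^*H_tv_t\le\lambda_{\min}\Big(\sum_{t=1}^TH_t\Big)+2L\sqrt{T\log(ed)} .$$

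**Remark.** To predict with real vectors, write $v_t=a+ib$, and play $a/\|a\|$ with probability $\|a\|^2$ and $b/\|b\|$ otherwise. The expected loss is the same.

Hazan, Kale and Warmuth (2010) asked whether the regret of matrix multiplicative weights can be attained in $O(d^2)$ time per round. Theorem 10 does so for the $\sqrt{T\log d}$ bound and sequences fixed in advance. The methods of Allen-Zhu and Li (2017) and Carmon et al. (2019) store the running sum and multiply by it many times per round. The complex step was suggested by the multivariate Golden–Thompson inequality of Sutter, Berta and Tomamichel (2017).

## Appendix A. Proofs of Lemma 4 and Theorem 5

**Proof of Lemma 4.** For $s>0$, Gaussian integration by parts gives
$$\frac{d}{ds}\mathbb Ef(x+\sqrt sw)=\frac1{2\sqrt s}\mathbb E\langle w,\nabla f(x+\sqrt sw)\rangle=\frac12\mathbb E\langle X,\nabla^2f(x+\sqrt sw)\rangle .$$
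Integrating over $s\in[0,1]$ proves the lemma. ∎

**Proof of Theorem 5.** The parameters satisfy $T\le5\kappa^2\ell$ and $4\ell/\gamma\le\eta T\le5\ell/\gamma$. Also $\ell\le e^{\ell/4}=(4d\kappa/p)^5$. Hence
$$2Te^{-\ell/2}\le\frac p{100},\qquad 600\,d\kappa\ell^2e^{-\ell}\le\frac18,\qquad 2de^{-2\ell/5}\le\frac p2,\qquad T\sqrt d\,e^{1-\ell}\le\frac p2. \tag{3}$$
Let $\Phi_t=\operatorname{tr}X_t$. Since $\eta\|S_{t+1}-S_t\|\le2$, Weyl's inequality gives $e^{-2}\le\Phi_{t+1}/\Phi_t\le e^2$. Both $X_t$ and the event $\{t\le\tau\}$ are determined before round $t$.

*The potential.* Let $W_t=r^2e^{-\eta S_t}$ and $\eta'=\eta e^{-\eta\gamma}\in[\eta/e,\eta]$. Since $\eta L\le1$ and $\eta^2L^2=\eta\gamma$, we have $e^{-\eta H_t}\preceq(1+\eta\gamma)I-\eta H_t$. The Golden–Thompson inequality now gives
$$\operatorname{tr}W_{t+1}\le e^{-\eta\gamma}\langle W_t,e^{-\eta H_t}\rangle\le\operatorname{tr}W_t-\eta'\langle W_t,H_t\rangle .$$
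Because $X_t=W_t+r^2I$, it follows that
$$\langle X_t,H_t\rangle\le(\Phi_t-\Phi_{t+1})/\eta'+dr^2L .$$

*Part (a).* Apply Lemma 4 in each round, conditionally on the past, and sum the last inequality. Using $\Phi_1=2dr^2$, we get
$$\mathbb Ef(x^+)-f(x)=\frac1{2T}\,\mathbb E\sum_{t\le\tau}\langle X_t,H_t\rangle\le2dr^2L-\frac{\gamma}{10\ell}\,\mathbb E\Phi_{\tau+1}. \tag{4}$$
By (3), $2dr^2L\le D/8$.

Let $E$ be the event that the procedure escapes and $\Phi_\tau>\delta^2/(4\ell)$. By the first bound in (2),
$$\Pr(E)\ge\Pr(\mathrm{escape})-2Te^{-\ell}\ge\Pr(\mathrm{escape})-\tfrac18 .$$
On $E$ we have $\Phi_{\tau+1}\ge\delta^2/(4e^2\ell)$. Since $40e^2\le300$, the right side of (4) is at most $D/8-D\Pr(E)$. This proves the first claim.

For $t\ge2$, round $t$ is executed only if $\|w_{t-1}\|\le\delta$. The second bound in (2) therefore gives
$$\mathbb E\big[\mathbf 1_{t\le\tau}\|w_t\|\big]\le e\,\mathbb E\big[\mathbf 1_{t-1\le\tau}\sqrt{\Phi_{t-1}}\;\mathbf 1_{\|w_{t-1}\|\le\delta}\big]\le2e\delta .$$
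Also $\mathbb E\|w_1\|\le r\sqrt{2d}\le\delta$. Averaging over $t^*$ proves the second claim.

*Part (b).* If $\eta S_t\not\succeq-2\ell I$, then $\Phi_t>\delta^2e^\ell$. By (2), the conditional probability that $\|w_t\|\le\delta$ is then at most $2e^{-\ell/2}$. So, by (3), with probability at least $1-p/100$,
$$\eta S_t\succeq-2\ell I\quad\text{in every round with }\|w_t\|\le\delta. \tag{5}$$
If the procedure certifies, all the points $y_t$ lie within distance $\delta$ of $x$. If (5) also holds, then its case $t=T$ gives
$$\frac1{T-1}\sum_{t<T}H_t\succeq-\Big(\gamma+\frac{2\ell}{\eta(T-1)}\Big)I\succeq-\tfrac32\gamma I .$$
Finally, apply Freedman's inequality to $\mathbf 1_{t\le\tau}(H_t-\nabla^2f(y_t))$ for $t<T$, with $R=2L$ and $v=4L^2(T-1)$. The sum has norm at least $(T-1)\gamma$ with probability at most $2de^{-2\ell/5}\le p/2$. This proves (b). ∎

## Appendix B. Proof of Theorem 6

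*Part (a).* Write $w_t=m_t+r\zeta_t'$ with $m_t=re^{-\eta S_t/2}\zeta_t$, where $\zeta_t,\zeta'_t$ are independent standard Gaussian vectors. On the event (5), every executed round has $\eta S_t\succeq-(2\ell+2)I$. The matrix $B_t=\eta S_t/2+(\ell+1)I$ then has its spectrum in $[0,7\kappa\ell]$.

Let $q$ be a polynomial of degree $O(\sqrt\kappa\,\ell)$ that is within $e^{-2\ell}$ of $e^{-s}$ on this interval. The simulation replaces $m_t$ by $\widetilde m_t=re^{\ell+1}q(B_t)\zeta_t$, computed by the three-term Chebyshev recurrence. One multiplication by $B_t$ takes fewer than $T$ products. The total is therefore $O(T^2\sqrt\kappa\,\ell)=O(\kappa^{9/2}\ell^3)$.

Whenever the spectrum of $B_t$ lies in the interval, $\|\widetilde m_t-m_t\|\le re^{1-\ell}\|\zeta_t\|$. The laws $N(m_t,r^2I)$ and $N(\widetilde m_t,r^2I)$ are at total variation distance at most $\|\widetilde m_t-m_t\|/r$. Couple them maximally in each round, and give both runs the same oracle answers while they agree. By (3), the runs differ with probability at most $p/100+T\sqrt d\,e^{1-\ell}\le p$.

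*Part (b).* The idea is that $\nabla f$ is almost affine at a randomly chosen small scale.

Fix $\theta\in(0,1/2)$ and an integer $J$. Put $\rho_j=\rho\theta^j$ and $h_j=(\rho_j^2-\rho_{j+1}^2)^{1/2}$. Given a query $y$, set $z_0=y$ and $z_{j+1}=z_j+h_j\zeta_j$, with independent standard Gaussian vectors $\zeta_j$. The matrices $A_j=\nabla^2f_{\rho_j}(z_j)$ form a martingale with $A_0=\nabla^2f_\rho(y)$ and $\|A_j\|\le L$.

Draw $j$ uniformly from $\{0,\dots,J-1\}$ and define $\widehat H(y)=A_j$. This is a valid oracle for $f_\rho$. Martingale increments are orthogonal, so
$$\mathbb E\|A_{j+1}-A_j\|_F^2\le dL^2/J .$$

Now condition on $j$ and $z_j$. Define
$$U(\zeta)=h_j^{-1}\nabla f_{\rho_{j+1}}(z_j+h_j\zeta)-A_j\zeta,\qquad \omega^2=\mathbb E_\zeta\|\nabla U(\zeta)\|_F^2 ,$$
where $\zeta\sim N(0,I)$. The previous bound says that $\mathbb E\omega^2\le dL^2/J$. The Gaussian Poincaré inequality gives $\mathbb E_\zeta\|U-\mathbb E_\zeta U\|^2\le\omega^2$.

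For a unit vector $v$, the density of $\zeta+v$ relative to that of $\zeta$ has second moment $e$. By Cauchy–Schwarz, $\mathbb E_\zeta\|U(\zeta+v)-U(\zeta)\|\le3\omega$. In addition, $\|\nabla f-\nabla f_{\rho_{j+1}}\|\le L\sqrt d\,\rho_{j+1}\le2L\sqrt d\,\theta h_j$ everywhere. Hence, for every unit vector $v$,
$$\mathbb E_\zeta\left\|\frac{\nabla f(z_j+h_j(\zeta+v))-\nabla f(z_j+h_j\zeta)}{h_j}-A_jv\right\|\le3\omega+4L\sqrt d\,\theta .$$

Compute each product in part (a) by this difference, with a fresh $\zeta$, after normalizing the vector. For any $\nu\in(0,1)$, a given product with a vector $v$ has error above $\nu\|v\|$ with probability at most $L\sqrt d\,(3J^{-1/2}+4\theta)/\nu$. If no product has such an error, then $\widetilde m_t$ changes by at most $C'\nu\|\zeta_t\|$. Here $C'$ depends only on the parameters of the algorithm, because $\widetilde m_t$ comes from a fixed linear recurrence with bounded matrices.

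Choose $\nu$ small, and then $\theta$ and $1/J$ small. The additional coupling error is then at most $p$. These choices do not depend on $f$ and do not affect the number of gradient evaluations. ∎

## Appendix C. Proofs of Theorems 7 and 8

We analyze Algorithm 2 with exact calls to Algorithm 1, and add the simulation error at the end.

*Removing the smoothing in Theorem 7.* In that theorem, Algorithm 1 runs on $f_\rho$, and $|f-f_\rho|\le Ld\rho^2/2=D/8$. So in both theorems each call satisfies
$$\mathbb Ef(x^+)\le f(x)-D\big(\Pr(\mathrm{escape})-\tfrac12\big). \tag{6}$$
Next, $\nabla^2f_\rho(y)=\mathbb E\nabla^2f(y+\rho\zeta)$, and $\Pr(\rho\|\zeta\|>\delta)\le d\rho^2/\delta^2\le\gamma/(4L)$. For $\|y-x\|\le\delta$, the matrix $\nabla^2f_\rho(y)$ is therefore within $\gamma/2$ of $\mathcal H_{2\delta}(x)$. The conclusion of Theorem 5(b) for $f_\rho$ thus yields a matrix in $\mathcal H_{2\delta}(x)$ that is at least $-3\gamma I$.

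*Counting iterations.* Call $g_k$ accurate if $\|g_k-\nabla f(x_k)\|\le\epsilon/4$. With an accurate estimate, a gradient step decreases $f$ by at least
$$\frac\epsilon{2L}\cdot\frac\epsilon2-\frac L2\Big(\frac{\epsilon}{2L}\Big)^2=\frac{\epsilon^2}{8L},$$
and NEON$^\Sigma$ is called only when $\|\nabla f(x_k)\|\le\epsilon$.

Let $M=\lceil C(L\Delta/\epsilon^2+\Delta/D)\rceil$. For the analysis, stop the run after $M$ iterations or at the first inaccurate estimate. Let $N_g$ be the number of gradient steps, $N_c$ the number of calls, and $\Gamma$ the total length of the moves. At least $N_c-1$ of the calls escape. Summing (6) and the gradient decreases, including the move of the final call, gives
$$\frac{\epsilon^2}{8L}\mathbb EN_g+\frac D2\mathbb EN_c\le\Delta+D\le2\Delta .$$
Together with Theorem 5(a), this yields
$$\mathbb EN_g\le\frac{16L\Delta}{\epsilon^2},\qquad\mathbb EN_c\le\frac{4\Delta}D,\qquad\mathbb E\Gamma\le\frac{8\Delta}\epsilon+\frac{24\delta\Delta}D. \tag{7}$$
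With probability at least $9/10$, all three quantities are at most 30 times these bounds. For large $C$, the limit $M$ is then not reached.

Since $M=O(Q\ell^2)$ and $p=c/Q^2$, a small $c$ ensures $3Mp\le1/20$. This covers all wrong certificates and all simulation errors. Exact gradients are always accurate, so Theorem 7 follows from (7) and Theorem 6(b).

*The estimator in Theorem 8.* If $\sigma\le\epsilon/4$, take $g_k=\widehat g(x_k)$. Otherwise put $\lambda=C\log(2dM)$. A *restart* sets the estimate to the average of $\lceil\lambda\sigma^2/\epsilon^2\rceil$ gradient samples. We restart at $k=0$, and whenever the length travelled since the last restart exceeds $\sigma/L$.

After any other move $u=x_{k+1}-x_k\ne0$, we add to the estimate the average of $\lceil\lambda\sigma L\|u\|/\epsilon^2\rceil$ independent copies of $\widehat H(x_k+su)u$, with $s$ uniform on $[0,1]$. Each copy has mean exactly $\nabla f(x_{k+1})-\nabla f(x_k)$.

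Between restarts, the error is a martingale. Its increments have norm at most $2\epsilon^2/(\lambda\sigma)$, and their conditional second moments sum to at most
$$\frac{\epsilon^2}\lambda+\sum_u\frac{4L\|u\|\epsilon^2}{\lambda\sigma}\le\frac{5\epsilon^2}\lambda .$$
By Freedman's inequality and a union bound over the restarts, all estimates are accurate with probability at least $19/20$.

The estimator uses $O\big(M+\lambda(\sigma^2+\sigma L\Gamma)/\epsilon^2\big)$ oracle calls, and NEON$^\Sigma$ uses at most $TN_c$. Substituting (7) proves Theorem 8. ∎

## Appendix D. Proof of Theorem 9

We construct a function $F$ and take $f(x)=4\gamma\delta^2F(x/\delta)$ with $x_0=0$. This multiplies gradients by $4\gamma\delta$ and Hessians by $4\gamma$. We work in the coordinates of $F$, where the $\delta$-ball becomes the unit ball.

*The function.* Fix smooth even functions $\Lambda\le0$ and $\Psi\ge0$, constant outside a bounded interval, such that:

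- $\Lambda(s)=-s^2/2$ on $[-4,4]$;
- $\Psi$ vanishes on $[-1,1]$, is convex on $[-4,4]$, and is at least $1$ for $|s|\ge2$.

Let $N=\lfloor c\Delta/(\gamma\delta^2)\rfloor$ and $m=\lfloor d/N\rfloor$. Take $N$ disjoint blocks of $m$ coordinates, and draw an index $i_j$ uniformly from block $j$, independently for each $j$. Write $z_j=x_{i_j}$, with the convention $\Psi(z_0)=1$.

Let $R=C(\sqrt N+\epsilon/(\gamma\delta))$. Let $\chi(x)\in[0,1]$ be a fixed smooth cutoff in $\|x\|/R$, equal to $1$ for $\|x\|\le2R$ and to $0$ for $\|x\|\ge3R$. Define
$$F_k(x)=\chi(x)\sum_{j\le k}\Psi(z_{j-1})\Lambda(z_j)+\frac{\|x\|^2}4,\qquad F=F_N .$$
The sum has size $O(N)$, a gradient of norm $O(\sqrt N)$, and a tridiagonal Hessian of norm $O(1)$. Hence $\|\nabla^2F_k\|\le C$ and $F(0)-\inf F\le CN$. So $f$ satisfies Assumption 1.

*Every solution has $\|x\|<R$ and $|z_N|>3$.* If $\|x\|\ge R$, then $\|\nabla F(x)\|\ge R/2-O(\sqrt N)>\epsilon/(4\gamma\delta)$.

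Suppose instead that $\|x\|<R$ and $|z_N|\le3$. Let $j$ be the first index with $|z_j|\le3$. Throughout the unit ball around $x$,
$$\partial^2_{i_j}F=-\Psi(z_{j-1})+\Psi''(z_j)\Lambda(z_{j+1})+\tfrac12\le-\tfrac12 ,$$
where the middle term is absent if $j=N$. Every average of the Hessians of $f$ on the corresponding $\delta$-ball then has a diagonal entry at most $-2\gamma$.

*The oracle.* Set
$$K=\kappa/8,\qquad n=\lfloor cK^2\log m\rfloor,\qquad a=\frac1{10Nn},\qquad s_0=ca\min\{1,\sigma/(\gamma\delta)\}.$$
At a query $x$, let $k$ be the largest index with $|z_k|>s_0$, or $0$ if there is none. Near $x$ we have $F=F_k+G$, where $G=\chi\Psi(z_k)\Lambda(z_{k+1})$ if $k<N$ and $G=0$ otherwise. Since $|z_{k+1}|\le s_0$,
$$\|\nabla G(x)\|\le Cs_0,\qquad\nabla^2G(x)=-b\,e_{i_{k+1}}e_{i_{k+1}}^\top+Z,\qquad\|Z\|\le Cs_0 ,$$
where $e_i$ is a coordinate vector and $b=\chi\Psi(z_k)\le C$. When $k=N$, take $b=0$ and $Z=0$.

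Draw $B\sim\mathrm{Bernoulli}(a)$ and independent signs $\xi_1,\dots,\xi_d$. All the signs have mean zero, except that $\xi_{i_{k+1}}$ has mean $-b/K$. Return
$$\widehat g=\nabla F_k+\frac Ba\nabla G,\qquad\widehat H=\nabla^2F_k+\frac BaZ+K\operatorname{diag}(\xi).$$
Both estimates are unbiased. After scaling, the gradient error is at most $C\gamma\delta s_0/a\le\sigma$, and the Hessian norm is at most $4\gamma(C+K)\le L$. So Assumption 3 holds.

*Hiding the indices.* Consider an algorithm with fewer than $Nn$ queries, and count its output as one more query. Split the queries into $N$ stages of length $n$. Call a query in stage $j$ *lucky* if $\|x\|\le3R$ and $|z_l|>s_0$ for some $l\ge j$. A correct output is lucky.

Define a simulated oracle as follows. In stage $j$, it sets $B=0$ and chooses $k$ among the indices below $j$ only. The real and simulated runs can be coupled to agree until a query is lucky or some $B$ equals $1$. The latter event has probability at most $1/10$. It remains to bound the probability of a lucky query in the simulated run.

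Up to the end of stage $j$, that run is independent of $i_l$ for $l>j$. A query of norm at most $3R$ has at most $9R^2/s_0^2$ coordinates larger than $s_0$ in absolute value. So a given $l>j$ makes stage $j$ lucky with probability at most
$$\beta=\frac{9nR^2}{s_0^2m}.$$

Now consider $l=j$. The run before stage $j$ is independent of $i_j$. During stage $j$, it depends on $i_j$ only through the bias of one sign per query. If this bias were removed, the bound $\beta$ would apply again. For each value of $i_j$, the likelihood ratio between the biased and unbiased runs has second moment at most $(1+C/K^2)^n\le\sqrt m$. By the Cauchy–Schwarz and Jensen inequalities, the probability in the biased run is at most $(\beta\sqrt m)^{1/2}$.

A lucky query therefore has probability at most $N^2\beta+N(\beta\sqrt m)^{1/2}$. The quantity $\beta$ is at most $(\log m)^3/m$ times a polynomial in the parameters of the theorem. For $d$ as assumed, this probability is at most $1/10$, and $\log m\ge\frac12\log d$.

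The algorithm thus succeeds with probability at most $1/5$ on average over the indices, and hence for some choice of them. Finally, $Nn\ge c\Delta L^2\log d/(\delta^2\gamma^3)$. ∎

## Appendix E. Proof of Theorem 10

Rescale so that $L=1$. If $\eta\ge1$, the claim is trivial, since the regret is at most $2T$. So assume $\eta<1$. For $|z|\le\eta$, define
$$P(z)=(I-zH_T)\cdots(I-zH_1),\qquad u(z)=\log\|P(z)\|+\tfrac T2\operatorname{Re}(z^2).$$
The function $u$ is continuous and subharmonic. It is non-positive on the imaginary axis, because $\|I-iyH_t\|\le e^{y^2/2}$. For small $s>0$, we have $u(s)=-s\lambda_{\min}(\sum_tH_t)+O(s^2)$.

Extend the values of $u$ on the right half of the circle $|z|=\eta$ to the whole circle, by odd reflection across the imaginary axis. Their Poisson integral vanishes on that axis. By the maximum principle, it dominates $u$ on the right half-disc. Comparing the derivatives at $0$ along the positive real axis gives
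$$-\lambda_{\min}\Big(\sum_tH_t\Big)\le\frac2{\pi\eta}\int_{-\pi/2}^{\pi/2}u(\eta e^{i\phi})\cos\phi\,d\phi. \tag{8}$$

Fix $z=\eta e^{i\phi}$, and let $V(\phi)=\mathbb E\big[\sum_tv_t^*H_tv_t\mid\phi\big]$. Each step satisfies
$$\|(I-zH_t)v_t\|^2\le1-2\eta\cos\phi\;v_t^*H_tv_t+\eta^2 .$$
Taking logarithms and summing gives $\mathbb E\log\|P(z)v_1\|\le-\eta\cos\phi\,V(\phi)+\eta^2T/2$.

On the other hand, let $a$ be a top right singular vector of $P(z)$, which does not depend on $v_1$. Then $\|P(z)v_1\|\ge\|P(z)\|\,|a^*v_1|$. For a uniform complex unit vector, $\mathbb E\log|a^*v_1|^2=-\sum_{k<d}1/k\ge-\log(ed)$. Combining the two bounds gives
$$u(\eta e^{i\phi})\le-\eta\cos\phi\,V(\phi)+\eta^2T+\tfrac12\log(ed).$$
Substituting this into (8), we obtain
$$\mathbb EV(\phi)-\lambda_{\min}\Big(\sum_tH_t\Big)\le\frac4{\pi\eta}\Big(\eta^2T+\tfrac12\log(ed)\Big)=\frac6\pi\sqrt{T\log(ed)} .$$
Since $6/\pi<2$, the theorem follows. ∎
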